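\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\renewcommand{\top}{\operatorname{top}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gldim}{\operatorname{gldim}}
\newcommand{\pdim}{\operatorname{pdim}}
\newcommand{\gr}{\operatorname{grade}}
\newcommand{\Free}{\operatorname{Free}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\rk}{\operatorname{rk}}
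\newcommand{\op}{\mathrm{op}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\II}{\mathsf{I}}

\begin{document}

\title{Toggles, reflection functors and Auslander regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a finite distributive lattice. To every Coxeter element $c$ of the toggle group of $L$ we attach a quotient of the incidence algebra of $L$. We prove that this algebra is Koszul and Auslander regular and that its grade bijection is $c$. The case of rowmotion is a theorem of Iyama and Marczinzik; promotion, gyration and $K$-promotion are among the other cases. We lift the toggles to derived equivalences between these algebras and show that their composite is the Serre functor. As an application, we prove a categorical form of resonance for the product of an arbitrary graded poset with a chain. It shows that a single lattice of order ideals of such a product decides whether all of them are fractionally Calabi--Yau.
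\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
Auslander regular algebras are a non-commutative counterpart of regular rings. A finite dimensional algebra $A$ is \emph{Auslander regular} if it has finite global dimension and its minimal injective coresolution
\[0\to A\to I^0\to I^1\to\cdots\]
satisfies $\pdim I^i\le i$ for all $i$. The simple modules of such an algebra carry a canonical permutation, the \emph{grade bijection} \cite{I1}. Iyama and Marczinzik \cite{IM} proved that the incidence algebra of a finite lattice is Auslander regular exactly when the lattice is distributive, and that the grade bijection is then rowmotion. This link with dynamical algebraic combinatorics has been developed further in \cite{MTY,KMT,D+,KKMM}.

In combinatorics, rowmotion is one member of a family. Let $\OO_Q$ be the lattice of order ideals of a finite poset $Q$. The \emph{toggle} $t_p$ at $p\in Q$ adds $p$ to an ideal or removes it, whenever the result is an ideal. Cameron and Fon-Der-Flaass \cite{CF} showed that rowmotion is the product of all toggles from top to bottom. Multiplying them in another order $\omega$ gives another \emph{Coxeter element} $c_\omega$ of the toggle group. Promotion \cite{SW}, gyration \cite{Str} and $K$-promotion of increasing tableaux \cite{Pe,DPS} arise in this way. Since the work of Striker and Williams \cite{SW}, a standard way to understand rowmotion has been to conjugate it to a more tractable Coxeter element.

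We show that this whole method exists at the level of algebras. Call a cover relation $p\lessdot p'$ of $Q$ \emph{ascending} if $p$ is toggled before $p'$. Let $A_\omega$ be the quotient of the incidence algebra of $\OO_Q$ in which the path from $x$ to $y$ is set to zero when $y\setminus x$ contains an ascending cover. For rowmotion nothing is set to zero. For promotion on a product of two chains one obtains the higher Auslander algebras of type $A$ \cite{I2}.

\begin{theorem*}[=Theorems \ref{koszul}, \ref{main}]
Let $Q$ be a finite poset and $\omega$ any ordering of its elements. Then $A_\omega$ is Koszul and Auslander regular, and its grade bijection is $c_\omega$. For each $x\in\OO_Q$, the grade of the simple module $S_x$ is $|c_\omega(x)\setminus x|$.
\end{theorem*}

We also determine all Bass numbers of $A_\omega$ (Theorem \ref{bass}) and its global dimension. Our second result lifts the toggles themselves. It is an analogue for distributive lattices of the reflection functors of Bernstein, Gelfand and Ponomarev \cite{BGP} and of Gabriel's comparison of the Coxeter functor with the Auslander--Reiten translate \cite{Ga}.

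\begin{theorem*}[=Theorems \ref{reflection}, \ref{coxeter}]
Let $\omega'$ be obtained from $\omega$ by moving the first element to the end. Then there is an explicit equivalence $\Db(A_\omega)\to\Db(A_{\omega'})$. The composite of $|Q|$ successive equivalences of this kind is the Serre functor of $\Db(A_\omega)$.
\end{theorem*}

In particular, the Serre functor of every finite distributive lattice is a product of toggles. One consequence is that $\OO_Q$ is derived equivalent to its dual lattice whenever $Q$ has a rank function (Corollary \ref{selfdual}).

Our main application concerns the lattice $L_m(P)=\OO_{P^{\op}\times[m]}$ of weakly increasing maps $P\to\{0,\dots,m\}$ for a graded poset $P$. Rowmotion on $L_m(P)$ is irregular in general, but Dilks, Pechenik and Striker \cite{DPS} discovered, for products of three chains, an approximate periodicity that they called \emph{resonance}. On the algebraic side, Chapoton \cite{Ch} has conjectured that many posets counted by product formulas are fractionally Calabi--Yau; see \cite{Go,Kl,Pa} for some known cases. Each such poset yields a periodic algebra \cite{CDIM} and infinitely many higher Auslander algebras \cite{CIM}. We show that $L_m(P)$ is derived equivalent to an algebra of increasing labelings, on which a specific power of the Serre functor $\nu$ commutes with the insertion and deletion of labels (Theorem \ref{resonance}). This gives the following.

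\begin{theorem*}[=Theorem \ref{finitecheck}, Corollary \ref{obstruction}]
Let $P$ be a poset with $n$ elements in which every maximal chain has $r$ elements.
\begin{enumerate}[\rm(1)]
\item If $L_m(P)$ is fractionally Calabi--Yau, then $\nu^{k(m+r+1)}\cong[kmn]$ for some $k\ge1$, and $L_{m'}(P)$ is fractionally Calabi--Yau for all $m'\le m$.
\item If $L_{n-r}(P)$ is fractionally Calabi--Yau, then so is $L_m(P)$ for every $m$, with the same $k$. In this case the order of promotion on the linear extensions of $P$ divides $kn$.
\end{enumerate}
\end{theorem*}

When $P$ is a chain, the derived equivalence and the fractional Calabi--Yau property of $L_m(P)$ are due to Gottesman \cite{Go}, and related equivalences for rational Dyck posets are given by Pan \cite{Pa}. The use of a string of adjoint face and degeneracy functors to study $\nu$ comes from the work of Dyckerhoff, Jasso and Walde \cite{DJW} on higher Auslander algebras of type $A$. Our tilting complexes are in the spirit of Ladkani's flip-flops \cite{La2}, although they lead out of the class of incidence algebras.

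We do not classify the graded posets $P$ for which all $L_m(P)$ are fractionally Calabi--Yau. Corollary \ref{family} gives an infinite family of them, and Example \ref{converse} shows that the condition on promotion is not sufficient.

\section{Preliminaries}
Algebras are finite dimensional over an arbitrary field $K$, modules are finite dimensional right modules, and posets are finite. We write $[m]=\{1,\dots,m\}$ and $D=\Hom_K(-,K)$.

\subsection{Preliminaries on homological algebra}
The \emph{grade} of an $A$-module $M$ is $\gr M=\inf\{i\mid\Ext^i_A(M,A)\neq0\}$. For a simple module $S$ with $\End_A(S)=K$, the multiplicity of the injective envelope of $S$ in the $i$-th term of a minimal injective coresolution of $M$ is $\dim\Ext^i_A(S,M)$. The dual statement holds for projective resolutions.

\begin{theorem}[{\cite[Theorem 2.10]{I1}}]\label{iyama}
Let $A$ be Auslander regular. For a simple module $S$ of grade $g$, the module $g_A(S):=\top D\Ext^g_A(S,A)$ is simple, and $g_A$ is a permutation of the simple modules.
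\end{theorem}

This permutation is the grade bijection. If $A$ has finite global dimension, then $\Db(A):=\Db(\mod A)$ has the Serre functor $\nu=-\otimes^{\mathbf L}_ADA$, characterised by natural isomorphisms $\Hom(X,\nu Y)\cong D\Hom(Y,X)$. We call $A$ \emph{fractionally Calabi--Yau} if $\nu^a\cong[b]$ for some integers $a\ge1$ and $b$. This property is invariant under derived equivalence. Applied to a poset, these terms refer to its incidence algebra.

A derived equivalence is \emph{standard} if it is the derived tensor product with a complex of bimodules. Composites and inverses of standard equivalences are standard. We use Rickard's theorem \cite{Ri} in the following form. Let $T$ be a perfect complex over $B$ which generates the perfect derived category as a thick subcategory and satisfies $\Hom(T,T[i])=0$ for $i\ne0$, and let $A=\End(T)$. Then there is a standard equivalence $\Db(A)\to\Db(B)$ sending each indecomposable projective $A$-module to the corresponding summand of $T$.

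By a \emph{cube complex} on a finite set $U$ we mean a complex with a basis indexed by the subsets of $U$, graded by cardinality up to a shift, whose differential has coefficient $\pm1$ along each edge of the cube and $0$ elsewhere. If $U\neq\emptyset$, such a complex is the cone of an isomorphism and hence exact.

\subsection{Preliminaries on toggles}
Let $Q$ be a poset with $N$ elements. For $p\in Q$ and $x\in\OO_Q$, let $t_p(x)$ be the symmetric difference $x\triangle\{p\}$ if this is an ideal, and $x$ otherwise. Thus $t_p$ changes $x$ exactly when $x$ contains all lower covers of $p$ and no upper cover of $p$.

A \emph{toggle order} is a list $\omega=(p_1,\dots,p_N)$ of all elements of $Q$. Its \emph{Coxeter element} is
\[c_\omega=t_{p_N}\circ\cdots\circ t_{p_1}.\]
A cover $p\lessdot p'$ is \emph{ascending} if $p$ comes before $p'$ in $\omega$, and \emph{descending} otherwise. We say that a subset of $Q$ \emph{contains} a cover if it contains both of its ends. We fix a toggle order $\rho$ in which all covers are descending. By \cite{CF}, $c_\rho$ is rowmotion: $c_\rho(x)$ is the ideal generated by $\min(Q\setminus x)$.

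The \emph{rotation} of $\omega$ is $(p_2,\dots,p_N,p_1)$, and its \emph{reverse} is $\omega^{\rev}=(p_N,\dots,p_1)$. Two toggle orders are \emph{equivalent} if they are connected by rotations and by reorderings that do not change the set of ascending covers. The next lemma is the usual conjugation argument of \cite{SW,DPS}.

\begin{lemma}\label{height}
Let $h\colon Q\to\mathbb Z$ satisfy $h(p')-h(p)\in\{0,1\}$ for all covers $p\lessdot p'$. Then there is a toggle order equivalent to $\rho$ whose ascending covers are exactly those with $h(p')=h(p)+1$.
\end{lemma}

\begin{proof}
Let $J\subseteq Q$, and suppose that for every cover with exactly one end in $J$, this end comes first. We may list $J$ before its complement without changing the ascending covers. Rotating $|J|$ times then changes the type of exactly the covers with one end in $J$. Starting from $\rho$, do this once for each of the sets $J=\{p\mid h(p)>j\}$.
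\end{proof}

\section{Toggle algebras and resolutions of their simple modules}
Fix a poset $Q$ and a toggle order $\omega$. For ideals $x,y$ we write
\begin{align*}
x\preceq y&\quad\text{if $x\subseteq y$ and $y\setminus x$ contains no ascending cover,}\\
x\sqsubseteq y&\quad\text{if $x\subseteq y$ and $y\setminus x$ contains no descending cover.}
\end{align*}
These relations need not be transitive. The incidence algebra of $\OO_Q$ has a basis $a_{xy}$ for $x\subseteq y$, with $a_{xy}a_{yz}=a_{xz}$ and all other products zero. The $a_{xy}$ with $x\not\preceq y$ span a two-sided ideal.

\begin{definition}
The \emph{toggle algebra} $A_\omega=A_\omega(Q)$ is the quotient by this ideal. It has the basis $a_{xy}$ for $x\preceq y$, and it is graded by $\deg a_{xy}=|y\setminus x|$.
\end{definition}

Thus $A_\rho$ is the incidence algebra of $\OO_Q$. The quiver of $A=A_\omega$ is the Hasse quiver of $\OO_Q$, so $A$ has finite global dimension. Put $e_x=a_{xx}$. A module $M$ consists of spaces $M(x)=Me_x$ and structure maps $M(x)\to M(y)$ for $x\preceq y$. We write $S_x$, $\PP(x)=e_xA$ and $\II(x)=D(Ae_x)$ for the simple, projective and injective modules at $x$. The space $\Hom_A(\PP(y),\PP(x))$ is spanned by left multiplication with $a_{xy}$ if $x\preceq y$, and it is zero otherwise. Taking complements of ideals gives an isomorphism
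\begin{equation}\label{opposite}
A_\omega(Q)^{\op}\cong A_{\omega^{\rev}}(Q^{\op}).
\end{equation}

\begin{example}\label{diamond}
Let $Q=\{0,a,b,1\}$ with $0<a<1$ and $0<b<1$, and let $\omega=(b,0,1,a)$. The ascending covers are $0\lessdot a$ and $b\lessdot1$. The algebra $A_\omega$ has six vertices, one commutativity relation and two zero relations. It is the Auslander algebra of the linearly oriented quiver of type $A_3$.
\end{example}

For $z\subseteq Q$ and $p\in Q$, let $\epsilon(z,p)=(-1)^s$, where $s$ is the number of elements of $z$ that come before $p$.

\begin{theorem}\label{koszul}
The simple $A_\omega$-module $S_x$ has a minimal projective resolution with $i$-th term
\[C_i(x)=\bigoplus_{x\sqsubseteq z,\ |z\setminus x|=i}\PP(z).\]
The algebra $A_\omega$ is Koszul, and $\gldim A_\omega$ is the largest size of a convex subset of $Q$ that contains no descending cover.
\end{theorem}

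\begin{proof}
For each $p\in\max(z)\setminus x$, let the component $\PP(z)\to\PP(z\setminus\{p\})$ of the differential be $\epsilon(z,p)a_{z\setminus\{p\},z}$. Suppose that we remove $p$ and then $p'$. If they are incomparable, they can be removed in either order, and the two contributions cancel. Otherwise $p'\lessdot p$ is a cover in $z\setminus x$, so it is ascending and the composite vanishes in $A_\omega$. Hence $C_\bullet(x)$ is a complex.

At the vertex $x$ this complex is $K$ in degree $0$, and it is zero at vertices not containing $x$. At a vertex $y\supsetneq x$ it has a basis indexed by the ideals $z$ with $x\sqsubseteq z\preceq y$. These are exactly the sets $z$ with $x\subseteq z\subseteq y$ such that, for each cover $p\lessdot p'$ in $y\setminus x$,
\[p\in z\ \text{ if the cover is ascending},\qquad p'\notin z\ \text{ if the cover is descending}.\]
Indeed, these conditions are clearly necessary, and they imply that $z$ is an ideal with $x\sqsubseteq z\preceq y$. Each condition concerns only the end of the cover that comes first in $\omega$. So the complex at $y$ is either zero or a cube complex on the set of elements of $y\setminus x$ that are subject to no condition. This set contains the last element of $y\setminus x$ in $\omega$, and the complex at $y$ is exact.

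Thus $C_\bullet(x)$ is a linear, hence minimal, projective resolution of $S_x$. The last assertion follows because the differences $z\setminus x$ of nested ideals are exactly the convex subsets of $Q$.
\end{proof}

For $\omega=\rho$ the convex subsets in the theorem are the antichains. So $\gldim A_\rho$ is the width of $Q$, which is the order dimension of $\OO_Q$, in agreement with \cite{IM}.

\section{Auslander regularity and the grade bijection}

\subsection{Bass numbers}
Let $x,y\in\OO_Q$. We call $p\in Q$ \emph{free} for $(x,y)$ if the set
\[\{p'\in y\mid p'\text{ comes before }p\}\cup\{p'\in x\mid p'\text{ comes after }p\}\]
contains all lower covers of $p$ and no upper cover of $p$. Let $\Free(x,y)$ be the set of free elements. We call $(x,y)$ \emph{compatible} if $x\triangle y\subseteq\Free(x,y)$. By the definition of toggles,
\begin{equation}\label{freec}
\Free(x,c_\omega(x))=x\triangle c_\omega(x).
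\end{equation}

\begin{lemma}\label{compatible}
The pair $(x,y)$ is compatible if and only if $x\sqsubseteq x\cup y$ and $y\preceq x\cup y$.
\end{lemma}

\begin{proof}
Let $p\in y\setminus x$. Its lower covers lie in $y$ and its upper covers lie outside $x$. So $p$ fails to be free exactly when a later lower cover lies outside $x$ or an earlier upper cover lies in $y$. This says that $p$ is an end of a descending cover in $y\setminus x$. In the same way, $p\in x\setminus y$ fails to be free exactly when it is an end of an ascending cover in $x\setminus y$.
\end{proof}

\begin{theorem}\label{bass}
Let $A=A_\omega$ and $x,y\in\OO_Q$. Each of the following spaces is one-dimensional in the stated case and zero otherwise.
\begin{enumerate}[\rm(1)]
\item $\Ext^i_A(S_x,\PP(y))$, if $i=|y\setminus x|$, the pair $(x,y)$ is compatible and $\Free(x,y)\subseteq x\cup y$.
\item $\Ext^i_A(\II(x),S_y)$, if $i=|y\setminus x|$, the pair $(x,y)$ is compatible and $\Free(x,y)\cap x\cap y=\emptyset$.
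\end{enumerate}
\end{theorem}

\begin{proof}
(1) The complex $\Hom_A(C_\bullet(x),\PP(y))$ has a basis indexed by
\[W=\{z\in\OO_Q\mid x\sqsubseteq z,\ y\preceq z\},\]
with $z$ in degree $|z\setminus x|$. If $W\neq\emptyset$, then $x\cup y\in W$. By Lemma \ref{compatible}, the complex is therefore zero unless $(x,y)$ is compatible, which we now assume.

Put $U=\Free(x,y)\setminus(x\cup y)$. An element $p\notin x\cup y$ has no upper cover in $x\cup y$. So it lies in $U$ if and only if its earlier lower covers lie in $y$ and its later lower covers lie in $x$. If $z\in W$, then every $p\in z\setminus(x\cup y)$ has this property, since $z\setminus y$ contains no ascending cover and $z\setminus x$ contains no descending cover. Conversely, adding any subset of $U$ to $x\cup y$ gives an ideal and creates no such covers. Hence
\[W=\{x\cup y\cup U'\mid U'\subseteq U\},\]
and we have a cube complex on $U$. It is exact unless $U=\emptyset$, in which case it is $K$ in degree $|y\setminus x|$.

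(2) The free elements for $(Q\setminus y,Q\setminus x)$ with respect to $Q^{\op}$ and $\omega^{\rev}$ are the elements of $\Free(x,y)$. So (2) follows from (1) by \eqref{opposite} and the duality $D$.
\end{proof}

\subsection{The Coxeter element as a grade bijection}
By \eqref{freec}, the ideal $y=c_\omega(x)$ occurs in both parts of Theorem \ref{bass}. The next lemma shows that it is the least ideal in the first part and the greatest in the second.

\begin{lemma}\label{sandwich}
Let $(x,y)$ be compatible and $z=c_\omega(x)$.
\begin{enumerate}[\rm(1)]
\item If $\Free(x,y)\subseteq x\cup y$, then $z\subseteq y$.
\item If $\Free(x,y)\cap x\cap y=\emptyset$, then $y\subseteq z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{freec}, both parts are cases of the following claim. \emph{Let $(x,y_1)$ and $(x,y_2)$ be compatible, with $\Free(x,y_1)\cap x\cap y_1=\emptyset$ and $\Free(x,y_2)\subseteq x\cup y_2$. Then $y_1\subseteq y_2$.}

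Suppose not, and let $p$ be the first element of $y_1\setminus y_2$ in $\omega$. Then every element of $y_1$ that comes before $p$ lies in $y_2$.

If $p\notin x$, then $p$ is free for $(x,y_1)$. So its later lower covers lie in $x$, and its earlier lower covers lie in $y_1$ and hence in $y_2$. It has no upper cover in $x\cup y_2$. Thus $p\in\Free(x,y_2)\setminus(x\cup y_2)$, a contradiction.

If $p\in x$, then $p$ is free for $(x,y_2)$. So its later upper covers lie outside $x$, and its earlier upper covers lie outside $y_2$ and hence outside $y_1$. All its lower covers lie in $x\cap y_1$. Thus $p\in\Free(x,y_1)\cap x\cap y_1$, again a contradiction.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{main}
The algebra $A=A_\omega$ is Auslander regular. For every $x\in\OO_Q$ we have
\[\gr S_x=\pdim\II(x)=|c_\omega(x)\setminus x|\qquad\text{and}\qquad g_A(S_x)=S_{c_\omega(x)}.\]
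\end{theorem}

\begin{proof}
Put $z=c_\omega(x)$ and $g=|z\setminus x|$. By Theorem \ref{bass} and Lemma \ref{sandwich}, $\Ext^i_A(S_x,A)=0$ for $i<g$, and $\Ext^i_A(\II(x),S_y)=0$ for $i>g$ and all $y$. By \eqref{freec}, the spaces $\Ext^g_A(S_x,\PP(z))$ and $\Ext^g_A(\II(x),S_z)$ are non-zero. Hence $\gr S_x=\pdim\II(x)=g$. If $\II(x)$ is a summand of the $i$-th term of the minimal injective coresolution of $A$, then $i\ge\gr S_x=\pdim\II(x)$. So $A$ is Auslander regular.

The module $M=D\Ext^g_A(S_x,A)$ satisfies $M(y)=D\Ext^g_A(S_x,\PP(y))$. By Lemma \ref{sandwich}(1), $z$ is the least element of its support. So $S_z$ is a summand of $\top M$, which is simple by Theorem \ref{iyama}.
\end{proof}

One can form a quotient of the incidence algebra in the same way from any set of covers. The next example shows that the theorem needs this set to come from a toggle order.

\begin{example}
Let $Q$ be as in Example \ref{diamond}, and use $0\lessdot a$ and $a\lessdot1$ in place of the ascending covers. No toggle order gives this set. The resulting algebra has the minimal projective resolutions
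\begin{gather*}
0\to\PP(Q)\to\PP(\{0,a\})\to\PP(\{0\})\to\PP(\emptyset)\to\II(\emptyset)\to0,\\
0\to\PP(Q)\to\PP(\{0,a,b\})\to\PP(\{0,b\})\to\PP(\emptyset)\to\II(\{0\})\to0.
\end{gather*}
Over an Auslander regular algebra, the minimal resolutions of distinct indecomposable injective modules have distinct last terms \cite[Proposition 5.4]{AR}. So this algebra is not Auslander regular.
\end{example}

\section{A categorification of the toggles}

\subsection{Reflection functors}
Let $p$ be the first element of $\omega$ and let $\omega'$ be the rotation of $\omega$. Put $A=A_\omega$ and $A'=A_{\omega'}$, and mark all objects attached to $A'$ with a prime. In $\omega$ the covers above $p$ are ascending and the covers below $p$ are descending. In $\omega'$ it is the other way round, and all other covers keep their type. We partition the ideals as
\[\OO_Q=X_0\sqcup V\sqcup V^+\sqcup X_1.\]
Here $X_0$ consists of the ideals that miss a lower cover of $p$, and $X_1$ of those that contain an upper cover of $p$. The set $V$ consists of the ideals $v$ with $p\in\min(Q\setminus v)$, and $V^+$ of the ideals $v^+=v\cup\{p\}$ for $v\in V$. So $t_p$ exchanges $v$ and $v^+$ and fixes $X_0\cup X_1$ pointwise. Define complexes of projective $A'$-modules by
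\[T(x)=\PP'(x)\ \ (x\in X_0\cup X_1),\qquad T(v^+)=\PP'(v),\qquad T(v)=\big(\PP'(v^+)\xrightarrow{a'_{vv^+}}\PP'(v)\big),\]
where the last complex lies in degrees $-1$ and $0$. Put $x^-=v$ if $x=v^+$, and $x^-=x$ if $x\notin V^+$. Then $T(x)$ has the term $\PP'(x^-)$ in degree $0$.

\begin{theorem}\label{reflection}
There is a standard equivalence $R_p\colon\Db(A_\omega)\to\Db(A_{\omega'})$ with $R_p\PP(x)\cong T(x)$ for all $x\in\OO_Q$. In particular, equivalent toggle orders have derived equivalent toggle algebras.
\end{theorem}

\begin{proof}
Let $z\in X_0$, $u,v\in V$ and $w\in X_1$. The following facts are read off from the types of the covers at $p$.
\begin{enumerate}[(a)]
\item If $x\subseteq y$, then the class of $y$ does not precede the class of $x$ in the list $X_0,V,V^+,X_1$. Within each class, $\preceq$ and $\preceq'$ agree.
\item $u\preceq v\Leftrightarrow u\preceq v^+\Leftrightarrow u^+\preceq v^+$, and likewise for $\preceq'$.
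\item $z\preceq v\Leftrightarrow z\preceq v^+\Leftrightarrow z\preceq' v$, whereas $z\not\preceq' v^+$.
\item $v^+\preceq w\Leftrightarrow v^+\preceq' w\Leftrightarrow v\preceq' w$, whereas $v\not\preceq w$.
\item $z\not\preceq w$ and $z\not\preceq' w$.
\end{enumerate}
We claim that $\Hom(T(y),T(x)[i])$ is $K$ if $i=0$ and $x\preceq y$, and is zero otherwise. If $x,y\notin V$, this holds because $x\preceq y\Leftrightarrow x^-\preceq'y^-$ by (a)--(e). Three cases remain.

If $y=v\in V$ and $x\notin V$, the Hom complex is
\[\Hom(\PP'(v),\PP'(x^-))\to\Hom(\PP'(v^+),\PP'(x^-))\]
in degrees $0$ and $1$. For $x\in X_0$ the second term vanishes and the first is non-zero exactly when $x\preceq v$, by (c). For $x\in V^+$ the map is bijective by (b). For $x\in X_1$ both terms vanish.

If $x=u\in V$ and $y\notin V$, the Hom complex is
\[\Hom(\PP'(y^-),\PP'(u^+))\to\Hom(\PP'(y^-),\PP'(u))\]
in degrees $-1$ and $0$. For $y\in X_0$ both terms vanish. For $y\in V^+$ the first term vanishes and the second is non-zero exactly when $u\preceq y$, by (b). For $y\in X_1$ the map is bijective by (d).

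If $x=u$ and $y=v$ both lie in $V$, the Hom complex is zero unless $u\preceq v$. In that case it is a map $K^2\to K$ in degrees $0$ and $1$ with both components non-zero. This proves the claim.

The computation also shows that for $x\preceq y$ we have $x^-\preceq'y^-$, and that there is a unique chain map $f_{xy}\colon T(y)\to T(x)$ with component $a'_{x^-y^-}$ in degree $0$. It spans $\Hom(T(y),T(x))$. For $x\preceq y\preceq y'$, uniqueness gives $f_{xy}f_{yy'}=f_{xy'}$ if $x\preceq y'$, and otherwise the composite is zero by the claim. Hence $T=\bigoplus_xT(x)$ has endomorphism algebra $A$. The thick subcategory generated by $T$ contains every $\PP'(x)$, so Rickard's theorem applies.
\end{proof}

A \emph{rank function} on $Q$ is a map $\rk\colon Q\to\mathbb Z$ that increases by one along each cover. If $Q$ has one, then Lemma \ref{height} with $h=\lfloor\rk/2\rfloor$ shows that $\OO_Q$ is derived equivalent to the toggle algebra of gyration, which toggles the odd ranks before the even ranks. The choice $h=\rk$ leads to the following.

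\begin{corollary}\label{selfdual}
For every toggle order $\omega$, the algebras $A_\omega$ and $(A_{\omega^{\rev}})^{\op}$ are derived equivalent. If $Q$ has a rank function, then $\OO_Q$ is derived equivalent to its dual lattice.
\end{corollary}

\begin{proof}
By Theorem \ref{koszul}, $Y=\bigoplus_xS_x[|x|]$ is a tilting complex, and $\End(Y)$ is the Yoneda algebra of $A_\omega$. The Yoneda algebra of a Koszul algebra is generated by the duals of the arrows, subject to the quadratic relations orthogonal to the given ones \cite[Theorem 2.10.1]{BGS}. In our case the generators are maps $S_x[|x|]\to S_{x\cup\{p\}}[|x|+1]$. The relations say that the squares anticommute and that the paths of length two along descending covers vanish. Multiplying the generators by $\epsilon(x,p)$ makes the squares commute. Since $A_{\omega^{\rev}}$ is Koszul and hence quadratic, we obtain $\End(Y)\cong(A_{\omega^{\rev}})^{\op}$.

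If $Q$ has a rank function, then $\rho^{\rev}$ is equivalent to $\rho$ by Lemma \ref{height}. So $A_\rho$ is derived equivalent to $A_{\rho^{\rev}}$, and therefore to $A_\rho^{\op}$.
\end{proof}

\subsection{The Serre functor as a product of toggles}
The next lemma allows us to identify functors by their values on projective modules.

\begin{lemma}\label{rigid}
A standard autoequivalence $F$ of $\Db(A_\omega)$ with $F\PP(x)\cong\PP(x)$ for all $x$ is isomorphic to the identity.
\end{lemma}

\begin{proof}
The bimodule complex defining $F$ is isomorphic to $A_\omega$ twisted by an automorphism $\sigma$, and we may assume that $\sigma$ fixes each $e_x$. Then $\sigma$ multiplies each arrow by a scalar. Let $\lambda_x$ be the product of these scalars along a path from $\emptyset$ to $x$. Such paths are the linear extensions of $x$, and any two of them are connected by exchanges of adjacent incomparable elements. Each exchange replaces one side of a commutative square with non-zero composite by the other side. So $\lambda_x$ is well defined, and $\sigma$ is conjugation by $\sum_x\lambda_xe_x$.
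\end{proof}

\begin{theorem}\label{coxeter}
For $\omega=(p_1,\dots,p_N)$, the Serre functor of $\Db(A_\omega)$ is isomorphic to $R_{p_N}\circ\cdots\circ R_{p_1}$.
\end{theorem}

\begin{proof}
We first describe $R_p$ on vertices, in the notation of Theorem \ref{reflection}. For a complex $M$ we have $M(y)=\RHom(\PP(y),M)$. Therefore
\begin{equation}\label{stalk}
(R_pM)(y^-)\cong M(y)\qquad\text{for }y\notin V.
\end{equation}
These isomorphisms respect the structure maps up to non-zero scalars, because the Hom spaces between indecomposable projectives have dimension at most one. For $v\in V$, the triangle $\PP'(v^+)\to T(v^+)\to T(v)\to$ gives a triangle
\begin{equation}\label{triangle}
M(v)\to M(v^+)\cong(R_pM)(v)\to(R_pM)(v^+)\to
\end{equation}
whose first two maps are structure maps, again up to non-zero scalars.

Call a module $M$ over a toggle algebra \emph{solid} if $\dim M(y)\le1$ for all $y$, and the structure map $M(y)\to M(y')$ is non-zero whenever $y\preceq y'$ both lie in the support. Fix $x\in\OO_Q$ and put $J_j=\{p_1,\dots,p_j\}$. Let $Y_j$ be the set of ideals $y$ such that
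\[x\setminus y\subseteq J_j,\qquad (y\setminus x)\cap J_j=\emptyset,\]
and neither $x\setminus y$ nor $y\setminus x$ contains an ascending cover. In the rest of this proof, ``ascending'' always refers to the original order $\omega$. We claim that $R_{p_j}\cdots R_{p_1}\PP(x)$ is a solid module with support $Y_j$. This is clear for $j=0$. Assume it for $j-1$, call the resulting module $M$, and put $p=p_j$ and $J=J_{j-1}$. We use the partition of $\OO_Q$ defined by $p$.

An ideal that agrees with $x$ at $p$ lies in $Y_{j-1}$ if and only if it lies in $Y_j$. An ideal $y\in X_0\cup X_1$ that differs from $x$ at $p$ lies in neither set. Indeed, if $p\in y\setminus x$, then $y\notin Y_j$, and $y\setminus x$ contains an upper cover $p'$ of $p$. Either $p'\in J$ or $p\lessdot p'$ is ascending, so $y\notin Y_{j-1}$. If $p\in x\setminus y$, then $y\notin Y_{j-1}$, and $x\setminus y$ contains a lower cover $p'$ of $p$. Either $p'\notin J$ or $p'\lessdot p$ is ascending, so $y\notin Y_j$. By \eqref{stalk}, $R_pM$ has the claimed values on $X_0\cup X_1$. Now let $v\in V$.

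\emph{Case 1: $p\notin x$.} Then $v^+\notin Y_j$. Moreover $v\in Y_{j-1}$ if and only if $v^+\in Y_{j-1}$, since a lower cover of $p$ outside $J$ gives a descending cover. So $M(v)\to M(v^+)$ is bijective. By \eqref{triangle}, $(R_pM)(v)\cong M(v)$ and $(R_pM)(v^+)=0$.

\emph{Case 2: $p\in x$.} Then $v\notin Y_{j-1}$. Moreover $v^+\in Y_j$ if and only if $v\in Y_j$, since an upper cover of $p$ in $J$ gives a descending cover. By \eqref{triangle}, the map $M(v^+)\cong(R_pM)(v)\to(R_pM)(v^+)$ is an isomorphism.

So $R_pM$ is a module with support $Y_j$ and one-dimensional values. Let $y\preceq'y'$ lie in $Y_j$. By (a)--(e) and the two cases, $y^-\preceq'(y')^-$ also lie in $Y_j$, and the structure maps from $y^-$ to $y$ and from $(y')^-$ to $y'$ are bijective. The structure map from $y^-$ to $(y')^-$ is non-zero by \eqref{stalk}. Hence so is the one from $y$ to $y'$, and the claim follows.

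For $j=N$ we obtain a solid $A_\omega$-module with support $\{y\mid y\preceq x\}$. It has socle $S_x$ and the same dimension as $\II(x)$, so it is $\II(x)=\nu\PP(x)$. Now apply Lemma \ref{rigid} to $\nu^{-1}R_{p_N}\cdots R_{p_1}$.
\end{proof}

\section{Resonance and fractionally Calabi--Yau lattices}
In this section $P$ is a poset with $n\ge1$ elements in which every maximal chain has $r$ elements, and $\rk\colon P\to[r]$ is its rank function. For $m\ge0$ we put $q=m+r$ and $L_m(P)=\OO_{P^{\op}\times[m]}$.

\subsection{The algebra of increasing labelings}
Let $\Inc_q(P)$ be the set of strictly increasing maps $T\colon P\to[q]$. For such a map put
\[u_T(p)=\min\{T(p')\mid p\lessdot p'\},\qquad l_T(p)=\max\{T(p')\mid p'\lessdot p\},\]
with $u_T(p)=q+1$ for maximal $p$ and $l_T(p)=0$ for minimal $p$. Let $G_q$ be the incidence algebra of the product of chains $[q]^P$, and let $B_q$ be its quotient by the idempotents at the vertices outside $\Inc_q(P)$. A path from $T$ to $U\ge T$ is non-zero in $B_q$ exactly when $U(p)<T(p')$ for all $p\lessdot p'$. So the projective and injective $B_q$-modules are tensor products of interval modules over the chain $[q]$:
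\begin{equation}\label{boxes}
\PP(T)=\bigotimes_{p\in P}[T(p),u_T(p)-1],\qquad \II(T)=\bigotimes_{p\in P}[l_T(p)+1,T(p)].
\end{equation}
When $P$ is a chain, $B_q$ is a higher Auslander algebra of type $A$, in the description of \cite{OT}.

\begin{proposition}\label{labelings}
The algebra $B_q$ is a toggle algebra of $P^{\op}\times[m]$ and is derived equivalent to $L_m(P)$. It is Auslander regular, and its grade bijection $c$ is determined from top to bottom by
\[(cT)(p)=\begin{cases}T(p)+1&\text{if }T(p)+1<u_{cT}(p),\\ l_T(p)+1&\text{otherwise.}\end{cases}\]
\end{proposition}

\begin{proof}
For an ideal $x$ put $T_x(p)=\rk(p)+|\{i\mid(p,i)\in x\}|$. This is an isomorphism of posets $L_m(P)\to\Inc_q(P)$. Let $\omega$ list the fibres $\{p\}\times[m]$ by decreasing rank of $p$, and each fibre from $m$ down to $1$. The ascending covers are $(p',i)\lessdot(p,i)$ for $p\lessdot p'$ in $P$. For $x\subseteq y$, the set $y\setminus x$ contains such a cover for some $i$ exactly when $T_y(p)\ge T_x(p')$. Hence $A_\omega\cong B_q$. By Lemma \ref{height} with $h(p,i)=-\rk(p)$, the order $\omega$ is equivalent to $\rho$.

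Toggling the fibre of $p$ raises the label of $p$ by one if the current labels of its neighbours allow this, and otherwise lowers it as far as they allow. So $c_\omega$ is given by the stated formula, and Theorems \ref{main} and \ref{reflection} finish the proof.
\end{proof}

In other words, $c$ erases the label $q$, slides the holes down by the jeu de taquin of Thomas and Yong \cite{TY}, fills them with $0$ and adds $1$ to all labels. This is the inverse of $K$-promotion as defined in \cite{Pe}. So Proposition \ref{labelings} lifts the correspondence of \cite{DPS} between rowmotion and $K$-promotion to a derived equivalence.

\begin{lemma}\label{faithful}
The functor $\Db(B_q)\to\Db(G_q)$ is fully faithful.
\end{lemma}

\begin{proof}
It suffices to show that $\Ext^i_{G_q}(\PP(T),M)=0$ for all $i>0$ and all $B_q$-modules $M$. Resolve each factor of $\PP(T)$ in \eqref{boxes} and take the tensor product. Each summand in positive degree is the projective $G_q$-module at a vertex $U\in[q]^P$ that agrees with $u_T$ on a non-empty set $Z\subseteq P$ and with $T$ elsewhere. Let $p$ be maximal in $Z$. As $u_T(p)\le q$, there is an upper cover $p'$ with $U(p)=T(p')=U(p')$. So $U\notin\Inc_q(P)$ and $M(U)=0$.
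\end{proof}

\subsection{Resonance for the Serre functor}
Let $m\ge1$. For $1\le i\le q$, let $\delta_i\colon[q-1]\to[q]$ be the increasing injection that omits $i$. For $0\le i\le q$ and $a\in[q]$, put $\sigma_i(a)=a$ if $a\le i$ and $\sigma_i(a)=a-1$ if $a>i$. Define exact functors
\begin{align*}
F_i&\colon\mod B_q\to\mod B_{q-1},&(F_iM)(T)&=M(\delta_i\circ T),\\
E_i&\colon\mod B_{q-1}\to\mod B_q,&(E_iM)(T)&=M(\sigma_i\circ T),
\end{align*}
where $M(\sigma_i\circ T)=0$ if $\sigma_i\circ T$ takes a value outside $[q-1]$. They are well defined, since a map $T$ is strictly increasing if its composite with a weakly increasing map is. We use the same symbols for the derived functors. For $m\ge0$ put
\[\Psi_m=\nu^{m+r+1}[-mn]\colon\Db(B_{m+r})\to\Db(B_{m+r}).\]
Note that $B_r=K$ and $\Psi_0\cong\id$.

\begin{theorem}\label{resonance}
For $m\ge1$ we have
\[\nu E_i\cong E_{i+1}\nu\quad(0\le i<q),\qquad \nu E_q\cong E_0[n].\]
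Consequently $\Psi_mE_i\cong E_i\Psi_{m-1}$ and $F_i\Psi_m\cong\Psi_{m-1}F_i$ for all $i$.
\end{theorem}

\begin{proof}
For $0<i<q$ we have $\sigma_i(b)\le a\Leftrightarrow b\le\delta_i(a)$ and $\delta_{i+1}(a)\le b\Leftrightarrow a\le\sigma_i(b)$. These give adjunctions $F_i\dashv E_i\dashv F_{i+1}$. The functor $E_0$ is extension by zero from an upper set of $[q]^P$, and $E_q$ is extension by zero from a lower set. Altogether we have a string of adjunctions
\[E_0\dashv F_1\dashv E_1\dashv\cdots\dashv F_q\dashv E_q.\]
Since the functors are exact, these hold on derived categories as well. For $i<q$ we obtain natural isomorphisms
\[\Hom(X,E_{i+1}\nu Y)\cong D\Hom(Y,F_{i+1}X)\cong D\Hom(E_iY,X)\cong\Hom(X,\nu E_iY),\]
which prove the first formula.

The definitions of $E_0$ and $E_q$ also give functors $\Db(G_{q-1})\to\Db(G_q)$, and we prove the second formula there first. Suppose that $P$ is a point. Then $E_q$ sends the projective module at $a$ to $[a,q-1]$, which has the projective resolution $[q,q]\to[a,q]$. Applying $\nu$ gives the surjection $[1,q]\to[1,a]$. Its kernel $[a+1,q]$ is the image under $E_0$ of the projective module at $a$. All of this is natural in $a$, so the bimodule complexes of $\nu E_q$ and $E_0[1]$ are quasi-isomorphic. Taking $n$-th tensor powers over $K$ gives $\nu E_q\cong E_0[n]$ over $G_q$ for every $P$. By Lemma \ref{faithful}, we get natural isomorphisms $D\Hom(E_qY,X)\cong\Hom(X,E_0Y[n])$ for $Y\in\Db(B_{q-1})$ and $X\in\Db(B_q)$. This is the second formula.

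It follows that
\[\nu^{q+1}E_i\cong\nu^{i+1}E_q\nu^{q-i}\cong\nu^iE_0\nu^{q-i}[n]\cong E_i\nu^q[n],\]
that is, $\Psi_mE_i\cong E_i\Psi_{m-1}$. The assertion for $F_i$ follows by taking right adjoints.
\end{proof}

\begin{theorem}\label{finitecheck}
Let $m\ge0$ and $k\ge1$.
\begin{enumerate}[\rm(1)]
\item $L_m(P)$ is fractionally Calabi--Yau if and only if $\Psi_m$ has finite order.
\item If $\Psi_m^k\cong\id$, then $\Psi_{m'}^k\cong\id$ for all $m'\le m$.
\item If $\Psi_{n-r}^k\cong\id$, then $\Psi_{m'}^k\cong\id$ for all $m'\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{labelings} we may replace $L_m(P)$ by $B_q$. One direction is clear. If $\nu^a\cong[b]$, then $\Psi_m^a\cong[d]$ for some $d$. By Theorem \ref{resonance}, $\Psi_m$ fixes the non-zero object $E_0\cdots E_0(B_r)$. So $d=0$.

(2) Since $F_1E_0=\id$, we have $\Psi_{m-1}^k\cong F_1\Psi_m^kE_0$ for $m\ge1$.

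(3) By (2) and induction, it suffices to treat $m>n-r$ under the assumption $\Psi_{m-1}^k\cong\id$. Then $q>n$, so every $T\in\Inc_q(P)$ omits a label $i$, and $T=\delta_i\circ T'$ for some $T'\in\Inc_{q-1}(P)$. The adjunction $E_{i-1}\dashv F_i$ gives $\PP(T)\cong E_{i-1}\PP(T')$. Hence $\Psi_m^k\PP(T)\cong\PP(T)$ for all $T$, and Lemma \ref{rigid} applies.
\end{proof}

For a chain we have $n=r$, so $\Psi_m\cong\id$ for all $m$. This recovers the theorem of \cite{Go} that the order ideals of a product of two chains form a fractionally Calabi--Yau lattice. The next case is $n=r+1$.

\begin{corollary}\label{family}
Let $P$ be obtained from a chain by replacing one element with two incomparable elements. Then $L_m(P)$ is fractionally Calabi--Yau for every $m$.
\end{corollary}

\begin{proof}
The lattice $L_1(P)$ is an ordinal sum $C\oplus Z\oplus C'$ of two chains and a two-element antichain $Z$. Ladkani \cite{La1} proved that the ordinal sums $X\oplus Y$ and $Y\oplus X$ of finite posets are derived equivalent. So $L_1(P)$ is derived equivalent to $Z\oplus C'\oplus C$, whose incidence algebra is a path algebra of Dynkin type $D$. Such algebras are fractionally Calabi--Yau \cite{MY}, and Theorem \ref{finitecheck} applies.
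\end{proof}

This includes the lattices of order ideals of the posets $\mathsf V\times[m]$ studied in \cite{HR}, where $\mathsf V$ consists of one element below two others.

\subsection{Promotion of linear extensions}
Let $T$ be an injective increasing labeling of $P$. Its \emph{sliding path} $p_0\gtrdot p_1\gtrdot\cdots\gtrdot p_s$ starts at the largest label, passes at each step to the lower cover with the largest label, and ends at a minimal element. \emph{Sliding} $T$ means erasing the label of $p_0$, moving the label of each $p_{i+1}$ to $p_i$, and giving $p_s$ a new smallest label. On the underlying linear extensions this defines a permutation $\partial$, the inverse of Sch\"utzenberger's promotion \cite{St}.

\begin{theorem}\label{promotion}
Let $T\in\Inc_q(P)$ be injective and use no two consecutive labels. Let $T^*$ be the labeling with the same set of labels whose linear extension is obtained from that of $T$ by applying $\partial^n$. Then $\Psi_mS_T$ is a shift of $S_{T^*}$.
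\end{theorem}

\begin{proof}
For each label $i$ of $T$ we have $F_iS_T=0$, and hence $F_i\Psi_mS_T=0$. So the cohomology of $\Psi_mS_T$ is supported on labelings with the same set of labels as $T$. These are pairwise incomparable, so there are no extensions of positive degree between their simple modules. Being indecomposable, $\Psi_mS_T$ is a shift of one of these simple modules. It remains to find its class in the Grothendieck group.

If $q$ is not a label of $T$, then $\nu S_T\cong S_{T+1}[n]$ by Theorem \ref{resonance}. Suppose that $T(p_0)=q$. Let $T'$ be obtained by sliding $T$, adding $2$ to all old labels and using $1$ as the new label. It lies in $\Inc_q(P)$ because $T$ omits $q-1$. We claim that
\begin{equation}\label{twosteps}
[\nu S_T]=(-1)^s[\nu^{-1}S_{T'}].
\end{equation}
Write $\chi$ for the Euler form. The coefficients of $[S_U]$ in $[\nu S_T]$ and $[\nu^{-1}S_{T'}]$ are $\chi(S_T,\PP(U))$ and $\chi(\II(U),S_{T'})$. By Lemma \ref{faithful} and \eqref{boxes}, they can be computed factor by factor. The first is non-zero exactly when each $p\in P$ satisfies
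\[U(p)=T(p)+1\qquad\text{or}\qquad u_U(p)=T(p)+1,\]
and it is then $(-1)^{n-|H|}$, where $H$ is the set of $p$ of the second kind.

For such a $U$ we have $p_0\in H$, and $U(p')>l_T(p')$ for every $p'$. Each $p\in H\setminus\{p_0\}$ has an upper cover $p'$ with $U(p')=T(p)+1$. Necessarily $p'\in H$ and $T(p)=l_T(p')$. Hence $H=\{p_0,\dots,p_j\}$ for some $j$. It follows that the non-zero coefficients are $(-1)^{n-j-1}$, at the labelings $U$ given by
\[U(p_i)=T(p_{i+1})+1\ \ (i<j),\qquad T'(p_j)\le U(p_j)\le T(p_j),\qquad U=T+1\ \text{ elsewhere},\]
for $0\le j\le s$. Here $T'(p_j)$ equals $T(p_{j+1})+2$ for $j<s$ and $1$ for $j=s$.

The second coefficient is found by the same argument with the orders of $P$ and $[q]$ reversed. The path of $T'$ that starts at its smallest label and follows the smallest upper covers is $p_s,\dots,p_0$. So the non-zero coefficients are $(-1)^{n-(s-j)-1}$, at the labelings given by
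\[U(p_i)=T'(p_{i-1})-1\ \ (i>j),\qquad T'(p_j)\le U(p_j)\le T(p_j),\qquad U=T'-1\ \text{ elsewhere}.\]
These are the same labelings as before, which proves \eqref{twosteps}.

Regard the labels as elements of $\mathbb Z/(q+1)$. We have shown that, up to sign, $\nu$ rotates the set of labels by one, and that each passage of a label through $0$ takes two steps and applies $\partial$ to the linear extension. In $q+1$ steps each of the $n$ labels passes through $0$ once. Hence $[\nu^{q+1}S_T]=\pm[S_{T^*}]$.
\end{proof}

\begin{corollary}\label{obstruction}
If $\Psi_m^k\cong\id$ for some $m\ge n-r$, then $\partial^{kn}$ is the identity on the linear extensions of $P$.
\end{corollary}

\begin{proof}
By Theorem \ref{finitecheck} we may assume that $q\ge2n$. Then every linear extension underlies a labeling as in Theorem \ref{promotion}.
\end{proof}

We end with an example showing that the converse fails.

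\begin{example}\label{converse}
Let $P$ consist of two minimal elements $a,b$, each below both of two maximal elements $c,d$. The group $(\mathbb Z/2)^2$ of automorphisms of $P$ acts simply transitively on the linear extensions and commutes with $\partial$. So $\partial^2=\id$, and in particular $\partial^n=\id$.

Now consider the incidence algebra of $L_1(P)\cong\OO_P$. For an antichain $Z$, write $[Z]$ for the class of the projective module at the ideal generated by $Z$. Put $\alpha=[a]+[b]$ and $\beta=[c]+[d]$. Theorem \ref{bass}(2) gives
\begin{gather*}
\nu[\emptyset]=[\emptyset]-\alpha+[ab],\qquad\nu[ab]=[\emptyset]-\beta+[cd],\qquad\nu[cd]=[\emptyset],\\
\nu\alpha=2[\emptyset]-\alpha,\qquad\nu\beta=2[\emptyset]-\beta.
\end{gather*}
Hence $\nu^4$ fixes $\alpha-\beta$ and sends $\alpha$ to $\alpha-2(\alpha-\beta)$. So $\nu$ has infinite order on the Grothendieck group. By Theorem \ref{finitecheck}, no $L_m(P)$ with $m\ge1$ is fractionally Calabi--Yau.
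\end{example}

\begin{thebibliography}{KKMM}
\bibitem[AR]{AR} M. Auslander, I. Reiten, \emph{$k$-Gorenstein algebras and syzygy modules}, J. Pure Appl. Algebra 92 (1994), 1--27.
\bibitem[BGS]{BGS} A. Beilinson, V. Ginzburg, W. Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. 9 (1996), 473--527.
\bibitem[BGP]{BGP} I. N. Bernstein, I. M. Gelfand, V. A. Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973), no. 2, 17--32.
\bibitem[CF]{CF} P. J. Cameron, D. G. Fon-Der-Flaass, \emph{Orbits of antichains revisited}, European J. Combin. 16 (1995), 545--554.
\bibitem[CDIM]{CDIM} A. Chan, E. Darp\"o, O. Iyama, R. Marczinzik, \emph{Periodic trivial extension algebras and fractionally Calabi--Yau algebras}, arXiv:2012.11927.
\bibitem[CIM]{CIM} A. Chan, O. Iyama, R. Marczinzik, \emph{Fractionally Calabi--Yau algebras and cluster tilting}, arXiv:2604.19582.
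\bibitem[Ch]{Ch} F. Chapoton, \emph{Posets and fractional Calabi--Yau categories}, arXiv:2303.11656.
\bibitem[D+]{D+} C. Defant, Y. Jiang, R. Marczinzik, A. Segovia, D. E. Speyer, H. Thomas, N. Williams, \emph{Rowmotion and echelonmotion}, arXiv:2507.18230.
\bibitem[DPS]{DPS} K. Dilks, O. Pechenik, J. Striker, \emph{Resonance in orbits of plane partitions and increasing tableaux}, J. Combin. Theory Ser. A 148 (2017), 244--274.
\bibitem[DJW]{DJW} T. Dyckerhoff, G. Jasso, T. Walde, \emph{Simplicial structures in higher Auslander--Reiten theory}, Adv. Math. 355 (2019), 106762.
\bibitem[Ga]{Ga} P. Gabriel, \emph{Auslander--Reiten sequences and representation-finite algebras}, in: Representation theory I, Lecture Notes in Math. 831, Springer, 1980, 1--71.
\bibitem[Go]{Go} T. Gottesman, \emph{Fractionally Calabi--Yau lattices that tilt to higher Auslander algebras of type A}, arXiv:2406.09148.
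\bibitem[HR]{HR} S. Hopkins, M. Rubey, \emph{Promotion of Kreweras words}, Selecta Math. 28 (2022).
\bibitem[I1]{I1} O. Iyama, \emph{Symmetry and duality on $n$-Gorenstein rings}, J. Algebra 269 (2003), 528--535.
\bibitem[I2]{I2} O. Iyama, \emph{Cluster tilting for higher Auslander algebras}, Adv. Math. 226 (2011), 1--61.
\bibitem[IM]{IM} O. Iyama, R. Marczinzik, \emph{Distributive lattices and Auslander regular algebras}, Adv. Math. 398 (2022); arXiv:2009.07170.
\bibitem[KKMM]{KKMM} V. Kl\'asz, M. Kleinau, R. Marczinzik, J. Marquardt, \emph{A new characterisation of Auslander--Gorenstein algebras}, arXiv:2608.03856.
\bibitem[KMT]{KMT} V. Kl\'asz, R. Marczinzik, H. Thomas, \emph{Auslander regular algebras and Coxeter matrices}, arXiv:2501.09447.
\bibitem[Kl]{Kl} M. Kleinau, \emph{Cambrian lattices are fractionally Calabi--Yau via 2-cluster combinatorics}, arXiv:2603.23354.
\bibitem[La1]{La1} S. Ladkani, \emph{On derived equivalences of categories of sheaves over finite posets}, J. Pure Appl. Algebra 212 (2008), 435--451.
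\bibitem[La2]{La2} S. Ladkani, \emph{Universal derived equivalences of posets}, arXiv:0705.0946.
\bibitem[MTY]{MTY} R. Marczinzik, H. Thomas, E. Y{\i}ld{\i}r{\i}m, \emph{On the interaction of the Coxeter transformation and the rowmotion bijection}, arXiv:2201.04446.
\bibitem[MY]{MY} J. Miyachi, A. Yekutieli, \emph{Derived Picard groups of finite-dimensional hereditary algebras}, Compositio Math. 129 (2001), 341--368.
\bibitem[OT]{OT} S. Oppermann, H. Thomas, \emph{Higher-dimensional cluster combinatorics and representation theory}, J. Eur. Math. Soc. 14 (2012), 1679--1737.
\bibitem[Pa]{Pa} S. Pan, \emph{Relative tilting, interlacing categories and rational Dyck posets}, arXiv:2608.06696.
\bibitem[Pe]{Pe} O. Pechenik, \emph{Cyclic sieving of increasing tableaux and small Schr\"oder paths}, J. Combin. Theory Ser. A 125 (2014), 357--378.
\bibitem[Ri]{Ri} J. Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. (2) 43 (1991), 37--48.
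\bibitem[St]{St} R. P. Stanley, \emph{Promotion and evacuation}, Electron. J. Combin. 16 (2009), no. 2, R9.
\bibitem[Str]{Str} J. Striker, \emph{The toggle group, homomesy, and the Razumov--Stroganov correspondence}, Electron. J. Combin. 22 (2015), no. 2, P2.57.
\bibitem[SW]{SW} J. Striker, N. Williams, \emph{Promotion and rowmotion}, European J. Combin. 33 (2012), 1919--1942.
\bibitem[TY]{TY} H. Thomas, A. Yong, \emph{A jeu de taquin theory for increasing tableaux, with applications to $K$-theoretic Schubert calculus}, Algebra Number Theory 3 (2009), 121--148.
\end{thebibliography}

\end{document}
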